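\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tw}{tw}
\newcommand{\xcs}{\mathrm{xc}_{\mathrm{SDP}}}

\begin{document}
\title{Elementary Proofs of the Limits of Treewidth-based Tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small treewidth makes optimization problems tractable, and two theorems of Faenza, Mu\~noz and Pokutta mark the limits of this principle. The first says that quadratically constrained problems are hard to approximate on every efficiently constructible graph family of unbounded treewidth. The second gives 0/1 sets whose semidefinite extension complexity is exponential in their treewidth and linear in their dimension. The original proofs rest on the polynomial grid-minor theorem of Chekuri and Chuzhoy and on a lower bound of Bri\"et, Dadush and Pokutta. We prove both theorems without quoting either result. For the first, we find a grid minor of polynomial size using only Menger's theorem and counting. The construction is deterministic, so the hypothesis $P\neq NP$ suffices. For the second, we apply the pigeonhole principle to orthogonal projections.
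\end{abstract}

\section{Introduction}

Treewidth describes how well a graph can be assembled from small pieces glued along a tree.

\begin{Def}
A \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag} of vertices to each node of a forest, so that every edge lies in a bag and the bags containing any given vertex form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $\omega$ for which all bags can be taken of size at most $\omega+1$.
\end{Def}

It enters optimization through the following graph.

\begin{Def}
The \emph{intersection graph} $\Gamma[\II]$ of an instance $\II$ has the variables as its vertices. Two variables are adjacent when some constraint involves both.
\end{Def}

When this graph has treewidth $\omega$, quadratically constrained problems can be approximated in time exponential only in $\omega$, and 0/1 sets in $n$ variables have linear extended formulations of size $O(n2^\omega)$; see \cite{BM,KK}. Faenza, Mu\~noz and Pokutta \cite{FMP} proved a converse to each of these facts.

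\subsection*{Contribution}

We give simpler proofs of both main theorems of \cite{FMP}. In each case we also prove the part that was previously quoted from elsewhere, which is where most of the difficulty lay.

\begin{enumerate}
\item The first theorem concerns algorithms:
\begin{center}
\emph{Can a graph family of unbounded treewidth make optimization easy?}
\end{center}
The negative answer in \cite{FMP} embeds a planar NP-hard problem by means of the randomized polynomial grid-minor theorem \cite{CC}. The proof of that theorem is long, and uses approximate sparsest cuts, well-linked decompositions and the cut-matching game. We replace it by five elementary lemmas whose only tool is Menger's theorem. The reduction itself then takes a few lines and has no rounding step. As by-products, the hypothesis $NP\not\subseteq BPP$ is weakened to $P\ne NP$, and the tolerance grows from $1/10$ to $1/2$.

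\item The second theorem concerns formulations:
\begin{center}
\emph{Can semidefinite programs avoid the exponential dependence on treewidth?}
\end{center}
The negative answer in \cite{FMP} takes the hard polytopes of \cite{BDP}, whose existence is proved through a rescaling theorem and John's ellipsoid, and combines them using results on products of pyramids. We use one pigeonhole argument and one chain of subspaces. The resulting sets have exactly the prescribed treewidth.
\end{enumerate}

Besides Menger's theorem, we quote two classical facts on planar graphs (Theorem~\ref{thm:planar}) and the semidefinite factorization theorem (Theorem~\ref{thm:fact}). No result of \cite{FMP} is used.

\subsection*{Outline}
Section~\ref{sec:notation} fixes notation. Sections~\ref{sec:hard} and~\ref{sec:xc} answer the two questions and are independent of each other. Each discusses the earlier proofs before giving the new one. Section~\ref{sec:related} records two variants.

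\section{Notation}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$. The cone of $r\times r$ positive semidefinite matrices is $\mathbb{S}^r_+$, and $\langle U,V\rangle=\operatorname{trace}(UV)$. For a polynomial $f$, the norm $\|f\|_1$ is the sum of the absolute values of its coefficients.

Graphs are finite and simple. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. We write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$. A \emph{model} of $H$ in $G$ is a family of disjoint connected sets $X_v$, $v\in V(H)$, with an edge between $X_u$ and $X_v$ whenever $uv\in E(H)$. If there is one, $H$ is a \emph{minor} of $G$.

An \emph{$A$--$B$ path} starts in $A$ and ends in $B$. It may be a single vertex, and it may contain other vertices of $A\cup B$. A \emph{linkage} is a family of vertex-disjoint paths. By Menger's theorem, in a graph or digraph, the largest size of an $A$--$B$ linkage equals the smallest size of a vertex set meeting all $A$--$B$ paths. One maximum flow computation yields both. Throughout, \emph{``we can find''} means by a deterministic algorithm that runs in time polynomial in the size of the graph.

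\section{Intractability on families of unbounded treewidth}\label{sec:hard}

An instance $\II$ of QCQP, of encoding size $\|\II\|$, has the form
\[
\min\{c^Tx \,:\, f_i(x)\ge0\ \text{for all } i,\quad x\in\{0,1\}^p\times[0,1]^{n-p}\},
\]
where the $f_i$ are polynomials of degree at most two.

\begin{Def}
A point $x\in\{0,1\}^p\times[0,1]^{n-p}$ is \emph{$\epsilon$-feasible} if $f_i(x)\ge-\epsilon\|f_i\|_1$ for all $i$. It is an \emph{$\epsilon$-solution} if in addition
\[
c^Tx\le c^Tx^*+\epsilon\|c_N\|_1,
\]
where $x^*$ is optimal and $c_N$ is the part of $c$ on the continuous variables.
\end{Def}

For fixed $\epsilon>0$, a tree-decomposition of $\Gamma[\II]$ of width $\omega$ yields an $\epsilon$-solution in time $2^{O(\omega)}\mathrm{poly}(\|\II\|)$ \cite{BM}. For the converse, call a family $\{G_k\}_{k\ge1}$ \emph{polynomial-time enumerable} if $G_k$ can be constructed in time $\mathrm{poly}(k)$.

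\begin{maintheorem}\label{main1}
Fix $0\le\epsilon<1/2$ and a polynomial-time enumerable family $\{G_k\}_{k\geq 1}$ with $\tw(G_k)=k$. Suppose an algorithm $\mathcal A$ computes an $\epsilon$-solution of every feasible QCQP instance $\II$ with $\Gamma[\II]=G_k$ in time $T(k)\cdot\mathrm{poly}(\|\II\|)$. If $P\ne NP$, then $T$ is super-polynomial, that is, not bounded by any polynomial. If $NP\not\subseteq BPP$, the same holds for bounded-error randomized $\mathcal A$.
\end{maintheorem}

Since $NP\not\subseteq BPP$ implies $P\neq NP$, this contains the first main theorem of \cite{FMP}, which assumes $\epsilon<1/10$ and $NP\not\subseteq BPP$.

\subsection{Earlier proofs}

The plan of copying a planar problem into a minor of $G_k$ is due to Chandrasekaran, Srebro and Harsha \cite{CSH}. It is followed in \cite{FMP}, in \cite{DK} for unconstrained binary problems, and here. It requires a grid minor of size $k^{\Omega(1)}$, found in polynomial time. Chekuri and Chuzhoy \cite{CC} gave the first such algorithm. Their existence proof was simplified and sharpened in \cite{Chuzhoy,CT}, and Hajiaghayi \cite{Haj} recently announced an algorithm with exponent six. Both algorithms are randomized.

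We return instead to the short proof of an exponential bound by Diestel, Jensen, Gorbunov and Thomassen \cite{DJGT}. Lemma~\ref{lem:terminals} is a reduced form of their mesh lemma, and routing one pair at a time is their strategy. Lemma~\ref{lem:grill} is due to Leaf and Seymour \cite{LS}, up to the constants, and we include a proof. The sweep in Lemma~\ref{lem:order} goes back to Robertson and Seymour \cite{RS}. Contracting to a unique linkage, slicing it, and chaining pieces that share many paths are steps found in \cite{CT,Haj}. A dichotomy between sparsely and densely intersecting linkages appears in \cite{RW} and, together with a time order, in the recent directed grid theorem \cite{CILNS}.

The step that we have not seen elsewhere is the count in Lemma~\ref{lem:sparse}. The slicing argument of \cite{DJGT} needs one linkage to be much larger than the other, so the sizes form a geometric progression. Our count handles two linkages of \emph{equal} size, so each routed pair costs only an additive loss.

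\subsection{Graph-theoretic tools}

\begin{theorem}\label{thm:planar}
\begin{enumerate}[(a)]
\item Computing the maximum size $\alpha(H)$ of a stable set in a planar graph $H$ is NP-hard \cite{GJS}.
\item For a planar graph $H$, we can find a model of $H$ in a $g\times g$ grid with $g=O(|V(H)|)$ \cite{TT}.
\end{enumerate}
\end{theorem}

Part (b) is the visibility representation of $H$, in which vertices are horizontal segments and edges are vertical ones. The remaining tool is proved below.

\begin{theorem}\label{thm:grid}
There is a polynomial $\pi$ such that, given $g\ge2$ and a graph $G$ with $\tw(G)\ge\pi(g)$, we can find a model of the $g\times g$ grid in $G$.
\end{theorem}

Fix $g\geq2$. From now on a \emph{grid} means a model of the $g\times g$ grid. We set
\begin{gather*}
m=g^2,\qquad M=\tbinom m2,\qquad w=3gm^4,\qquad \ell=m(2g+m),\\
R=w\ell,\qquad b=11RM^2,\qquad h=b^{10},\qquad \pi(g)=(m+1)Mh.
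\end{gather*}
Thus $\pi(g)=O(g^{216})$. This is far weaker than the known bounds, but any polynomial serves our purpose. The $g\times g$ grid is a subgraph of both $K_m$ and $K_{m,m}$.

\subsection{Proof of Main Theorem \ref{main1}}

Large treewidth provides $m$ connected sets with a large linkage between any two. We try to pick disjoint paths, one from each linkage, and so obtain a $K_m$ minor. The only obstacle is a pair of linkages, of size $\kappa$ say, with $\delta\kappa^2$ intersections even after rerouting. We sweep along one of them and cut time into windows, each of which substantially involves a fraction $\beta$ of its paths. Such a window accounts for only about $\beta^2\kappa^2$ intersections. So there are about $\delta/\beta^2$ windows, and a typical path is involved in $\delta/\beta$ of them. For small $\beta$, these windows provide the columns of a grid. We begin with this last step.

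\subsubsection{Two ways to recognize a grid}

A \emph{grill} is a graph on $[w]\times[\ell]$ in which each row $\{i\}\times[\ell]$ forms a path in the natural order and each column $[w]\times\{j\}$ is connected.

\begin{lemma}\label{lem:grill}
In a grill we can find a grid.
\end{lemma}

\begin{proof}
Divide the columns into $m$ blocks of $2g$ consecutive columns, each block followed by $m$ spare columns. For a given block, let $U$ be the connected graph on $[w]$ obtained by superimposing its columns. We claim that $U$ has either a spanning tree with at least $m$ leaves, or a path on $2g$ vertices that all have degree at most two in $U$.

Every forest in $U$ extends to a spanning tree. So we get the tree if some vertex has degree at least $m$, and we may assume that none does. If at least $m^3$ vertices have degree at least three, greedily choose $m$ of them at pairwise distance at least three. Their stars are disjoint, and again extend to the required tree. Otherwise, deleting the vertices of degree at least three leaves at most $m^4$ components, each a path or a cycle. One has at least $(w-m^3)/m^4\ge2g$ vertices, which proves the claim.

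Suppose some block gives the path. Each of its columns is a connected spanning subgraph of $U$, so it omits at most one edge of the path. It therefore contains the first or the second half of the path. Some $g$ columns contain the same half, and with the corresponding $g$ rows they form a grid.

Suppose instead that each block gives a tree, and let $Y$ be a set of $m$ of its leaves. Within the block, the rows outside $Y$ form a connected set, the \emph{hub}, adjacent to every row of $Y$. Let $Y'$ be the corresponding set for the next block. Any set of fewer than $m$ vertices misses a row of $Y$, a row of $Y'$, and a spare column between the two blocks. So Menger's theorem gives $m$ disjoint paths through the spare columns, from the ends of the rows $Y$ in the first block to the starts of the rows $Y'$ in the second. Concatenating over all blocks gives $m$ disjoint paths that avoid the $m$ hubs and are adjacent to all of them. This is a model of $K_{m,m}$.
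\end{proof}

\begin{lemma}\label{lem:chain}
Let $F$ be a graph with linearly ordered vertices and a family of disjoint increasing paths, called rows. Let $K_1,\dots,K_R$ be connected sets such that all of $K_i$ precedes all of $K_{i+1}$, and any two of the sets are met by at least $w$ common rows. Then we can find a grid in $F$.
\end{lemma}

\begin{proof}
Cut the order into $\ell$ intervals, each containing $w$ of the sets $K_i$. Two sets in the $j$th interval are joined inside it by a piece of a common row. So they all lie in one component $H_j$ of the subgraph induced by that interval. Form a digraph on $H_1\cup\dots\cup H_\ell$: edges inside each $H_j$ may be used in both directions, and edges between $H_j$ and $H_{j+1}$ only forwards.

Let $Z$ be a set of fewer than $w$ vertices. In each interval some $K_i$ avoids $Z$, and the sets chosen in consecutive intervals are met by a common row avoiding $Z$. Between these two sets, that row runs first in $H_j$ and then in $H_{j+1}$. Hence some directed $H_1$--$H_\ell$ path avoids $Z$.

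By Menger's theorem there are $w$ disjoint such paths. Each meets each $H_j$ in a non-empty subpath. Extend these $w$ subpaths to a partition of $H_j$ into $w$ connected sets, and contract the sets. The result contains a grill, and Lemma~\ref{lem:grill} applies.
\end{proof}

\subsubsection{Two linkages of equal size}

\begin{lemma}\label{lem:order}
Let $F$ be the union of a linkage $\QQ$, whose paths are oriented arbitrarily, and an $A$--$B$ linkage $\PP$ of size $\kappa$ that covers $V(F)$. Suppose that no $A$--$B$ linkage of size $\kappa$ in $F$ uses an edge of $\QQ$. Then we can find a linear order of $V(F)$ in which the paths of $\PP$ are increasing and
\begin{equation}\label{eq:order}
u^-<v<u^+\qquad\text{whenever $v$ is the successor of $u$ on a path of $\QQ$.}
\end{equation}
Here $u^-$ and $u^+$ are the predecessor and successor of $u$ on its path of $\PP$, and an inequality is void if the vertex in it does not exist.
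\end{lemma}

\begin{proof}
Call the paths of $\PP$ rows, and put a pebble on the first vertex of each. At each step we advance one pebble by one vertex along its row. We allow this only if all $\QQ$-neighbors of the vertex being left have already been reached.

Some move is allowed as long as a row is unfinished. Otherwise every unfinished row has a $\QQ$-edge from its pebble to an unreached vertex, which lies on an unfinished row. These edges define a map from the unfinished rows to themselves, and this map has a cycle, possibly a loop. Follow each row of the cycle up to its pebble, cross the $\QQ$-edge, and continue along the new row to its end. Together with the other rows, this gives an $A$--$B$ linkage of size $\kappa$ using an edge of $\QQ$, a contradiction.

So every vertex is reached. The two ends of a $\QQ$-edge carry pebbles simultaneously at some moment, since neither is left before the other is reached. Let $\tau(v)$ be a moment at which both $v$ and its predecessor on $\QQ$, if it has one, carry pebbles. Order the vertices by $\tau$, breaking ties arbitrarily. Along each row $\tau$ is strictly increasing. If $v$ is the successor of $u$ on $\QQ$, then a pebble is on $u$ at time $\tau(v)$, so $\tau(u^-)<\tau(v)<\tau(u^+)$.
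\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:sparse}
Let $\kappa\ge h$. Suppose $G$ contains a linkage $\QQ$ and an $A$--$B$ linkage, both of size $\kappa$. Then we can find either a grid, or an $A$--$B$ linkage $\PP$ of size $\kappa$ such that at most $\kappa^2/M^2$ pairs $(P,Q)\in\PP\times\QQ$ intersect.
\end{lemma}

\begin{proof}
Contract edges of $\QQ$, one at a time, for as long as this can be done while keeping an $A$--$B$ linkage of size $\kappa$. A contracted vertex belongs to $A$, or to $B$, if one of its original vertices does. Let $\PP$ be such a linkage in the final graph, and call its paths rows. Since no further contraction is possible, no such linkage uses an edge of $\QQ$, and both ends of every remaining edge of $\QQ$ lie on rows. Discard the paths of $\QQ$ that have shrunk to a vertex outside the rows. Let $F$ be the union of $\PP$ and $\QQ$, ordered by Lemma~\ref{lem:order}.

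Lifting $\PP$ to $G$ creates no new intersecting pairs. We may therefore assume that more than $\kappa^2/M^2$ pairs intersect in $F$, and look for a grid in $F$.

\medskip\noindent\emph{Intersections in one component.}
Let $W$ be an interval of the order. A row meets $W$ in a subpath, if at all, so it meets at most one component of $F[W]$. For such a component $K$, let $s(K)$ be the number of rows meeting $K$, and let $f(K)$ be the number of paths of $\QQ$ that end in $K$.

Suppose $Q\in\QQ$ meets $K$ but does not end there, and let $u$ be its last vertex in $K$. The successor of $u$ on $Q$ lies before or after $W$. By \eqref{eq:order}, $u$ is then the first or the last vertex of its row in $W$. So there are at most $2s(K)$ such paths $Q$, and the number of pairs with a common vertex in $K$ is at most
\begin{equation}\label{eq:quadratic}
s(K)\bigl(2s(K)+f(K)\bigr).
\end{equation}

\noindent\emph{There are many windows.}
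Call $K$ \emph{big} if $s(K)\ge\kappa/b^2$. Call $W$ \emph{full} if at least $\kappa/b$ rows meet big components of $F[W]$. If $W$ is not full, then $s(K)\le\kappa/b$ for every $K$. Treating the big components and the others separately, we also get
\[
\sum_K s(K)^2\le\Bigl(\frac\kappa b\Bigr)^2+\frac{\kappa}{b^2}\cdot\kappa .
\]
By \eqref{eq:quadratic}, at most $4\kappa^2/b^2+(\kappa/b)\sum_Kf(K)$ pairs then have a common vertex in $W$.

Scan the order from the start, and cut off an interval, called a \emph{window}, as soon as it is full. Suppose we obtain fewer than $2Rb$ windows. After separating the last vertex from each window, the order consists of at most $2Rb$ intervals that are not full and at most $2Rb$ single vertices. At most $\kappa$ paths of $\QQ$ end anywhere, so the number of intersecting pairs is at most
\[
2Rb\Bigl(\frac{4\kappa^2}{b^2}+1\Bigr)+\frac{\kappa^2}{b}\le\frac{11R\kappa^2}{b}=\frac{\kappa^2}{M^2}.
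\]
This contradicts our assumption.

\medskip\noindent\emph{Choosing the columns.}
Keep $2Rb$ windows. Each has at most $b^2$ big components, so there are at most $2Rb^3$ in all. Call a row \emph{exceptional} if it meets two of them that have fewer than $w$ rows in common. The number of exceptional rows is at most
\[
\tfrac12(2Rb^3)^2\,w\le 2R^3b^6\le \frac{\kappa}{2b}.
\]
Thus in each window at least $\kappa/(2b)$ non-exceptional rows meet a big component. Averaging over the $\kappa$ rows, some non-exceptional row meets big components in $R$ different windows. Any two of these components have at least $w$ rows in common, so Lemma~\ref{lem:chain} gives a grid.
\end{proof}

\subsubsection{From treewidth to a grid}

\begin{lemma}\label{lem:terminals}
If $\kappa\ge1$ and $\tw(G)\ge(m+1)\kappa$, we can find disjoint connected sets $C,X_1,\dots,X_m$ with the following property. Writing $B_i=C\cap N(X_i)$, the graph $G[C]$ has a $B_i$--$B_j$ linkage of size $\kappa$ for all $i<j$.
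\end{lemma}

\begin{proof}
We try to build a tree-decomposition recursively. A call receives disjoint sets $C,X_1,\dots,X_m$, where $C$ is connected, each $X_i$ is connected or empty, and
\[
N(C)\subseteq X_1\cup\dots\cup X_m,\qquad |N(C)\cap X_i|\le\kappa\quad\text{for all } i.
\]
We start with one call for each component of $G$, with all $X_i$ empty. If the sets satisfy the lemma, we stop. Otherwise we choose a non-empty $Z\subseteq C$ with $|Z|\le\kappa$, and make a call for each component $C'$ of $G[C\setminus Z]$, as follows.
\begin{enumerate}[(a)]
\item If some $B_i$ is empty, let $Z$ be any single vertex of $C$, and replace $X_i$ by $Z$.
\item Otherwise, for some $i<j$, Menger's theorem gives a set $Z$ with $|Z|<\kappa$ meeting all $B_i$--$B_j$ paths in $G[C]$. It also gives $|Z|$ disjoint such paths, each with exactly one vertex in $Z$. As $C$ is connected, $Z\ne\emptyset$. Each $C'$ misses $B_i$ or $B_j$, say $B_i$. For the call on $C'$, add to $X_i$ the segments of these paths from $B_i$ up to and including $Z$. The added vertices outside $Z$ lie in components of $G[C\setminus Z]$ that meet $B_i$. Hence the new $X_i$ is connected, avoids $C'$, and meets $N(C')$ only in $Z$.
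\end{enumerate}
Since $N(C')\subseteq N(C)\cup Z$, the requirements on a call are preserved. The sets $Z$ of different calls are disjoint, so at most $|V(G)|$ calls are made.

Suppose no call stops. Then the bags $N(C)\cup Z$, placed on the recursion forest, form a tree-decomposition. Indeed, a vertex appears in the call that puts it in $Z$, and in those descendants whose set $C$ contains one of its neighbors. An edge lies in the bag of the call that removes its later end. The bags have size at most $(m+1)\kappa$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Apply Lemma~\ref{lem:terminals} with $\kappa=Mh$. We join the $M$ pairs $(B_i,B_j)$ by disjoint paths in $G[C]$, one pair at a time. We maintain that, when $t$ pairs are left, each has a linkage of size $th$ in what remains of $G[C]$.

Let $\QQ$ be the linkage of one remaining pair. Apply Lemma~\ref{lem:sparse} in the remaining graph, with $\kappa=th$, to each of the other $t-1$ pairs. Unless a grid is found, some $Q\in\QQ$ meets at most $(t-1)th/M^2\le h$ paths of the resulting linkages in total. Use $Q$ for its pair and delete its vertices. Each other pair keeps $(t-1)h$ paths, as required.

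Finally, for all $i<j$, add the path of $(B_i,B_j)$ to $X_i$. This gives a model of $K_m$, and hence a grid.
\end{proof}

\subsubsection{The reduction}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Assume that $T$ is bounded by a polynomial, and let $H$ be a planar graph. By Theorems~\ref{thm:planar}(b) and~\ref{thm:grid}, for some $k=\mathrm{poly}(|V(H)|)$ we can construct $G_k$ and a model $(X_v)_{v\in V(H)}$ of $H$ in it. Pick a vertex $p_v$ in each $X_v$. Take a binary variable $x_p$ for every vertex $p$ of $G_k$, and minimize $-\sum_vx_{p_v}$. For each edge $pq$ of $G_k$, in both orientations, impose
\begin{align*}
x_px_q-x_p&\ge0&&\text{if $p$ and $q$ lie in the same $X_v$,}\\
-x_px_q&\ge0&&\text{if $p\in X_u$ and $q\in X_v$ with $uv\in E(H)$,}\\
x_p+x_q&\ge0&&\text{otherwise.}
\end{align*}
The intersection graph is exactly $G_k$. The feasible points are those that are constant on each $X_v$ and for which $\{v: x_{p_v}=1\}$ is stable in $H$. So the optimal value is $-\alpha(H)$.

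Each constraint polynomial is integral at binary points and has norm at most two. Since $\epsilon<1/2$, every $\epsilon$-feasible point is feasible. There are no continuous variables, so every $\epsilon$-solution is optimal. Thus $\mathcal A$ computes $\alpha(H)$ in polynomial time. By Theorem~\ref{thm:planar}(a) we get $P=NP$, or $NP\subseteq BPP$ if $\mathcal A$ is randomized.
\end{proof}

\section{Extension complexity lower bounds in terms of treewidth}\label{sec:xc}

A \emph{formulation} of $S\subseteq\{0,1\}^n$ is a system of arbitrary Boolean constraints, each on a specified set of variables, whose solution set is $S$. As in \cite{FMP}, $\tw(S)$ denotes the least treewidth of the intersection graph of a formulation of $S$. A polytope is a \emph{pyramid} if it is the convex hull of a polytope and one point outside the affine hull of that polytope.

\subsection{Background on semidefinite formulations}

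\begin{Def}
The \emph{semidefinite extension complexity} $\xcs(S)$ is the least $r$ such that $\conv(S)$ is the projection onto $x$ of the set of pairs $(x,Y)\in\R^n\times\mathbb{S}^r_+$ satisfying some system of linear equations.
\end{Def}

We need one direction of the factorization theorem.

\begin{theorem}[\cite{FMPTW,GPT}]\label{thm:fact}
Let $|S|\ge2$ and $r=\xcs(S)$. For any finite family of affine functions $\lambda$ that are non-negative on $S$, there are matrices $U_\lambda,V_p\in\mathbb{S}^r_+$ with $\lambda(p)=\langle U_\lambda,V_p\rangle$ for all $\lambda$ in the family and all $p\in S$.
\end{theorem}

\subsection{Earlier proofs}

The idea of counting rounded factorizations is due to Rothvo\ss{} \cite{Rothvoss}. Bri\"et, Dadush and Pokutta \cite{BDP} extended it to semidefinite formulations, and their main effort goes into rescaling the factors to have small norm. Hrube\v{s} \cite{Hrubes} gave another proof of an exponential bound, through quantifier elimination.

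We observe that exponentially large factors do no harm, since only the logarithm of their size enters the count. The standard normalization $\sum_xV_x=I$ (see \cite{LWW}) is then enough. We also round a projection matrix instead of a selected subsystem of equations. In Section~\ref{sec:compose}, the switch variables adapt the pyramid operation of \cite{FMP}, and the chain of subspaces is the usual argument for block-triangular matrices (see \cite{FGPRT}).

\subsection{A hard set in $\omega$ variables}

Call $S\subseteq\{0,1\}^\omega$ \emph{admissible} if it contains all unit vectors but not the origin. A \emph{certificate} of size $s\geq1$ for $S$ consists of matrices $U_a,V_x\in\mathbb{S}^s_+$, for $a\in\{0,1\}^\omega\setminus S$ and $x\in S$, such that $\sum_xV_x$ is positive definite and
\[
\langle U_a,V_x\rangle=\|a-x\|_1-1 .
\]
For binary $a$ and $x$ the right-hand side is affine in $x$. It equals $\lambda_a(1,x)$, where
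\[
\lambda_a(t,x)=(\|a\|_1-1)\,t+\sum_j(1-2a_j)x_j .
\]

\begin{lemma}\label{lem:count}
There is a constant $\gamma>0$ such that, for every $\omega\ge1$, some admissible $S\subseteq\{0,1\}^\omega$ has no certificate of size less than $\gamma(2^\omega/\omega)^{1/4}$.
\end{lemma}

\begin{proof}
Suppose every admissible set has a certificate of size at most $s$, and fix one for each set. With $\Sigma=\sum_xV_x$, replace $V_x$ by $\Sigma^{-1/2}V_x\Sigma^{-1/2}$ and $U_a$ by $\Sigma^{1/2}U_a\Sigma^{1/2}$. Now $\sum_xV_x=I$, so
\[
V_x\preceq I,\qquad \operatorname{trace}U_a=\sum_{x\in S}\langle U_a,V_x\rangle\le\omega2^\omega .
\]
Pad the matrices with zeros to size $s$, and put $D=s^2+\omega+1$. Consider the vectors
\[
u_a=(1-\|a\|_1,\ 2a-\mathbf 1,\ U_a),\qquad v_x=(1,\ x,\ V_x)
\]
in $\R^D$. Their entries are bounded in absolute value by $\omega2^\omega$ and by $1$, respectively, and $u_a^Tv_x=\langle U_a,V_x\rangle-\lambda_a(1,x)=0$. Let $\Pi_S$ be the orthogonal projection onto the span of the vectors $v_x$, $x\in S$.

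Take distinct admissible sets $S$ and $T$, say with $z\in T\setminus S$. Let $u=u_z$ come from the certificate of $S$, and $v=v_z$ from that of $T$. Then $\Pi_Su=0$ and $\Pi_Tv=v$, so
\[
u^T(\Pi_T-\Pi_S)v=u^Tv=\langle U_z,V_z\rangle+1\ge1 .
\]
Hence $\Pi_S$ and $\Pi_T$ differ in some entry by at least $1/\Lambda$, where $\Lambda=D^2\omega2^\omega$. The integer matrices $\lfloor\Lambda\Pi_S\rfloor$, rounded entrywise, are therefore all distinct. Their entries lie in $[-\Lambda,\Lambda]$, which gives
\[
2^{2^\omega-\omega-1}\le(2\Lambda+1)^{D^2}.
\]
Either $D>2^\omega$ or $2\Lambda+1\le2^{5\omega}$. In both cases $D^2\ge(2^\omega-\omega-1)/(5\omega)$. Since $D=s^2+\omega+1$ and $s\ge1$, the lemma follows.
\end{proof}

\subsection{Composing copies of the hard set}\label{sec:compose}

\begin{maintheorem}\label{main2}
For all integers $1\le\omega\le n-1$ there is a set $S'\subseteq\{0,1\}^n$ such that $\conv(S')$ is a pyramid, $\tw(S')=\omega$, and
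\[
\xcs(S')\ge\frac\gamma2\cdot\frac{n}{\omega+1}\Bigl(\frac{2^\omega}{\omega}\Bigr)^{1/4}.
\]
\end{maintheorem}

For a sequence $\omega_n\le n-1$, take $\omega=\max\{\omega_n,1\}$. We obtain pyramids with treewidth between $\omega_n$ and $\omega_n+1$ and with semidefinite extension complexity $\Omega\bigl(\frac{n}{\omega_n+1}2^{\frac{\omega_n}4(1-o(1))}\bigr)$. This contains the second main theorem of \cite{FMP}.

\begin{proof}
Let $S$ be as in Lemma~\ref{lem:count}, and let $k=\lfloor n/(\omega+1)\rfloor\ge n/(2\omega+2)$. Take $k$ blocks of variables $(t_i,x^i)\in\{0,1\}\times\{0,1\}^\omega$, and fix any leftover variables to zero. Define $S'$ by
\[
(t_i,x^i)\in(\{1\}\times S)\cup\{0\}\quad(i\in[k]),\qquad t_i\ge t_{i+1}\quad(i<k).
\]
Every point of $S'$ except the origin has $t_1=1$, so $\conv(S')$ is a pyramid.

\medskip\noindent\emph{Treewidth.}
Apart from isolated vertices, the intersection graph consists of $k$ cliques of size $\omega+1$, joined in a row by single edges. Hence $\tw(S')\le\omega$. Conversely, the point with $t_1=1$ and all other coordinates zero is not in $S'$. Flipping any one coordinate of its first block gives a point of $S'$, because $S$ is admissible. In any formulation, a constraint violated by this point must therefore involve all $\omega+1$ of these variables. So $\tw(S')\ge\omega$.

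\medskip\noindent\emph{Extension complexity.}
Let $r=\xcs(S')$. For $j\in[k]$ and $x\in S$, let $p_{j,x}\in S'$ have its first $j$ blocks equal to $(1,x)$ and the rest zero. The functions $t_i$ and $\lambda_a(t_i,x^i)$, for $a\notin S$, are non-negative on $S'$ and vanish at $p_{j,x}$ when $j<i$. Theorem~\ref{thm:fact} gives matrices $U_i$ and $U_{i,a}$ for these functions and $V_{j,x}$ for these points.

Let $W_i\subseteq\R^r$ be the sum of the ranges of all $V_{j,x}$ with $j\le i$, and let $W_0=\{0\}$. For positive semidefinite matrices, $\langle U,V\rangle=0$ implies $UV=0$. So $U_i$ and all $U_{i,a}$ vanish on $W_{i-1}$. As $\langle U_i,V_{i,x}\rangle=1$, we have $W_{i-1}\subsetneq W_i$. Choose $i$ so that $W_i\cap W_{i-1}^\perp$ has dimension $s$ with $1\le s\le r/k$, and let the columns of $E$ be an orthonormal basis of this space.

Since $U_{i,a}$ vanishes on $W_{i-1}$ and $V_{i,x}$ has its range in $W_i$,
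\[
\langle E^TU_{i,a}E,\ E^TV_{i,x}E\rangle=\langle U_{i,a},V_{i,x}\rangle=\|a-x\|_1-1 .
\]
Moreover $\sum_xE^TV_{i,x}E$ is positive definite. Indeed, a vector of $W_{i-1}^\perp$ annihilated by every $V_{i,x}$ is orthogonal to $W_i$. We have thus found a certificate of size $s$ for $S$, and Lemma~\ref{lem:count} gives $r\ge ks\ge k\gamma(2^\omega/\omega)^{1/4}$.
\end{proof}

\section{Related results}\label{sec:related}

\subsection{Continuous variables}
The instances in \cite{FMP} deliberately use continuous variables outside the objective. For $\epsilon<1/8$, our instances also remain hard when every variable other than the $x_{p_v}$ ranges over $[0,1]$. An $\epsilon$-feasible point satisfies $x_p(1-x_q)<1/4$ on the edges inside $X_v$, so $x_p>1/2$ implies $x_q>1/2$. Hence $x_{p_v}=1$ forces $x>1/2$ throughout $X_v$. The constraints $x_px_q\le\epsilon$ then make $\{v:x_{p_v}=1\}$ stable. Since $c_N=0$, an $\epsilon$-solution still has value $-\alpha(H)$.

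\subsection{Linear formulations}
For linear extended formulations, the factorization theorem \cite{Yannakakis} provides diagonal matrices. All steps of Section~\ref{sec:xc} preserve this, as $E$ can be chosen to consist of unit vectors. We may then take $D=s+\omega+1$ in Lemma~\ref{lem:count}. This gives pyramids of treewidth $\omega$ with linear extension complexity $\Omega\bigl(\frac n{\omega+1}(2^\omega/\omega)^{1/2}\bigr)$, which has the exponent obtained in \cite{Rothvoss}.

\end{document}
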